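\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mcT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Tournament anti-Sidorenko digraphs with almost $k\log_2 k$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented graph is \textit{tournament anti-Sidorenko} if no tournament contains it with higher density than a large random tournament does. Fox, Himwich, Mani, and Zhou showed that the largest number $f(k)$ of edges in such a graph on $k$ vertices lies between $k\log_2k-O(k)$ and $k\log_2k$. We reduce this linear gap to a polylogarithmic one for a positive proportion of all $k$: there is an $\eps>0$ such that $f(k)=k\log_2k-O(\log^2k)$ whenever $k$ is within a factor $1\pm\eps$ of a power of two.
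\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Many questions in extremal combinatorics ask whether a random structure minimizes or maximizes the number of copies of a fixed pattern. For bipartite graphs this is the subject of Sidorenko's work~\cite{Sid}. In tournaments both extremes occur, and this article concerns the patterns whose count is maximized by a random tournament.

All of our digraphs are oriented graphs. For a digraph $D$ and a tournament $T$, let $t_D(T)$ be the probability that a uniformly random map $V(D)\to V(T)$ is a homomorphism.

\begin{defn}[\cite{FHMZ}]
A digraph $D$ is \textit{tournament anti-Sidorenko} if $t_D(T)\le 2^{-e(D)}$ for every tournament $T$.
\end{defn}

Examples include directed paths~\cite{SSZ}, directed cycles of length not divisible by four~\cite{GKLV}, and impartial digraphs~\cite{ZZ}. Recent work has found many more examples among oriented paths and trees~\cite{CCN,CL,HMNTW}, and has treated regular host tournaments~\cite{KKKLV}.

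\subsection{Dense tournament anti-Sidorenko digraphs}
Write $f(k)$ for the largest number of edges in a tournament anti-Sidorenko digraph on $k$ vertices. Fox, Himwich, Mani, and Zhou~\cite[Theorem 1.7]{FHMZ} proved that
\begin{equation}\label{e:old}
k\log_2k-O(k)\le f(k)\le k\log_2k,
\end{equation}
and we know of no later improvement. The upper bound holds because $D$ has density at least $k^{-k}$ in a tournament containing it as a spanning subgraph. For the lower bound, their iterated balanced stars fall short of $k\log_2k$ by between $1.91k$ and $2k$ edges, up to lower order terms. They also orient $K_{t,2^t}$ so as to fall short by only $O(\log^2k)$ edges, but this requires $k=2^t+t$. Our main result attains the same error on a set of integers of positive lower density.

\begin{thm}\label{t:main}
There are constants $\eps,C>0$ such that the following holds. If $k\ge2$ and $|k-2^t|\le\eps2^t$ for some integer $t$, then
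$$k\log_2k-C(\log_2k)^2\le f(k)\le k\log_2k.$$
\end{thm}

The value of $\eps$ given by our proof is very small, and we do not improve~\eqref{e:old} for the remaining $k$. Even in this range, one cannot simply adjust the bipartite construction. If $\log_2k$ is bounded away from the integers, then every tournament anti-Sidorenko digraph whose edges are covered by $o(k/\log k)$ vertices falls short by $\Omega(k)$ edges (Proposition~\ref{p:cover}).

Our construction repeatedly splits a set of vertices according to the directions of their edges to a few other vertices, called roots. As in~\cite{FHMZ}, a split into equal parts loses no edges and is controlled by the AM-GM inequality. When divisibility prevents this, we make an unequal split, using roots that have fewer edges of their own. This loses linearly many edges in total. However, each loss comes with slack: if the roots are confined to disjoint regions of the tournament, the number of homomorphisms drops by a factor that exactly matches the loss. We then attach gadgets carrying extra edges, from which a tournament can benefit only by confining the roots in this way.

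\subsection*{Organization}
Section~\ref{s:prelim} sets up the splitting operation, and Section~\ref{s:split} treats unequal splits. In Section~\ref{s:recover} we turn slack into edges. We deduce Theorem~\ref{t:main} in Section~\ref{s:proof} and discuss what remains open in Section~\ref{s:conc}.

\section{Preliminaries}\label{s:prelim}
Fix a tournament $T$. For $x,y\in V(T)$, let $U(x,y)$ be $1$ if $(x,y)$ is an edge, $-1$ if $(y,x)$ is an edge, and $0$ if $x=y$. For a map $\phi:V(D)\to V(T)$, put $U_v(y)=U(\phi(v),y)$.

We build a digraph $D$, which does not depend on $T$, together with a random map $\phi$, which does. We start with an empty graph whose vertices are partitioned into \textit{cells}. Every cell carries a probability measure on $V(T)$, initially uniform. There are three operations.
\begin{enumerate}
\item \textit{Place} a cell: choose the images of its vertices independently from its measure.
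\item Add an edge $(c,c')$ inside a placed cell $\{c,c'\}$. The \textit{factor} of this operation is $1+U_c(\phi(c'))$.
\item \textit{Split} an unplaced cell $S$, with measure $\mu$, by a set $R$ of placed vertices having no neighbors in $S$. We call these vertices \textit{roots}.
\end{enumerate}

A split is specified as follows. A \textit{pattern} $\sigma$ assigns signs to some of the roots, and $|\sigma|$ is the number of signs. Choose a family of patterns such that every element of $\{+,-\}^R$ extends exactly one of them; by default the family is $\{+,-\}^R$ itself. Partition $S$ into possibly empty cells $S_\sigma$. For $v\in S_\sigma$, add the edge $(w,v)$ if $\sigma_w=+$ and the edge $(v,w)$ if $\sigma_w=-$. Set
$$x_\sigma=\int\prod_{w}(1+\sigma_wU_w)\,d\mu,$$
and give $S_\sigma$ the measure with density $x_\sigma^{-1}\prod_w(1+\sigma_wU_w)$ relative to $\mu$ (or any measure, if $x_\sigma=0$). The \textit{factor} and the \textit{gain} of the split are, respectively,
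$$\prod_\sigma x_\sigma^{|S_\sigma|}\qquad\text{and}\qquad\sum_\sigma|S_\sigma|\log_2\frac{2^{|\sigma|}|S_\sigma|}{|S|}.$$
If a split is carried out in stages, then factors multiply and gains add. A split is \textit{even} if $|S_\sigma|=2^{-|\sigma|}|S|$ for all $\sigma$, in which case its gain is zero.

Define the \textit{profit} of a split to be its gain, that of adding an edge to be $1$, and that of placing a cell $S$ to be $-|S|\log_2|S|$. The next lemma is a convenient form of the arguments in~\cite[Lemmas 3.4 and 3.10]{FHMZ}.

\begin{lemma}\label{l:basic}
A split with gain $g$ has factor at most $2^g$. Once all vertices are placed, $e(D)$ equals the total profit plus the sum of $|S|\log_2|S|$ over the initial cells, and $2^{e(D)}t_D(T)$ is at most the expected product of all factors.
\end{lemma}
\begin{proof}
The first statement is weighted AM-GM, since $\sum_\sigma2^{-|\sigma|}x_\sigma=1$. A split adds $g+|S|\log_2|S|-\sum_\sigma|S_\sigma|\log_2|S_\sigma|$ edges, and these terms telescope. Finally, the factors of the splits cancel the normalizing constants of the measures. Hence the expected product of all factors is the average of $\prod_{(v,w)\in E(D)}(1+U_v(\phi(w)))$ over all maps $\phi$. This product is nonnegative, and it equals $2^{e(D)}$ on homomorphisms.
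\end{proof}

A \textit{piece} is a run of consecutive operations. Given the earlier placements, its \textit{weight} is the distribution of its own placements, multiplied by the product of its factors. Suppose the construction is divided into pieces, each of total weight at most $1$ regardless of the earlier placements. Integrating out the pieces from last to first then shows that $D$ is tournament anti-Sidorenko.

\begin{defn}
A \textit{box function} on a vertex set $S$ is a product $\prod_{v\in S}\alpha_v(\phi(v))$, where the functions $\alpha_v:V(T)\to[0,1]$ satisfy $\sum_v\alpha_v\le1$. A piece with weight $\Lambda$ has \textit{slack} $c_1,\dots,c_n\ge0$ at disjoint sets $S_1,\dots,S_n$ of its placed vertices if
$$\int\prod_{i\in J}A_i\,d\Lambda\le2^{-\sum_{i\in J}c_i}$$
for every $J\subseteq[n]$, including $J=\emptyset$, and all box functions $A_i$ on $S_i$.
\end{defn}

By AM-GM, when a cell $S$ is placed, any box function on $S$ has expectation at most $|S|^{-|S|}$.

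We will keep a small supply of \textit{free roots}, which are singleton cells placed at the very beginning. Even splits by free roots cut a cell whose size is a power of two into cells whose size is any smaller power of two. These splits have profit $0$ and factor at most $1$, so we omit them from our estimates.

\subsection*{Notation}
From now on $\log$ means $\log_2$, and $\|\cdot\|$ is the supremum norm. We write $\ind$ for the all-ones vector and $\langle a\rangle=\min(|a|,1)$. For $x\ge0$ let
\begin{equation}\label{e:psi}
\psi(x)=xe^{1-x}\le e^{-\langle x-1\rangle^2/4}.
\end{equation}
If $Z$ is a bounded smooth function on $[0,\infty)^n$ with $Z(\ind)=1$ and $\nabla Z(\ind)=0$, then Taylor's theorem gives a constant $C$ such that
\begin{equation}\label{e:taylor}
Z(x)\le1+C\langle\|x-\ind\|\rangle^2\qquad\text{for all }x.
\end{equation}

\section{Splitting cells of arbitrary size}\label{s:split}
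\subsection{An unequal split}
Let $K=511$ and $Q=4^K$. Consider a cell of size $n$. Put $a=\lfloor n/4\rfloor$, and let $b$ be a multiple of $Q$ with $|b-a|\le Q$. To \textit{divide} the cell, we first place another cell $\{c,c',c_1,c_1',\dots,c_K,c_K'\}$, of size $2^{10}$. We then split the given cell by $c,c'$, with sizes
$$|S_{++}|=|S_{--}|=a,\qquad|S_{-+}|=b,\qquad|S_{+-}|=n-2a-b.$$
Finally, we split $S_{-+}$ evenly by the other $2K$ roots. The total gain is $O(1/n)$, so it lies in $[0,1]$ for large $n$.

\begin{lemma}\label{l:divide}
There is an $n_0$ such that for $n\ge n_0$, and for any measures on the two cells, the product of the factors in a division has expectation at most $1$.
\end{lemma}
\begin{proof}
Let $G_0$ and $G_1\le1$ be the factors of the two splits, and let $\mu$ be the measure of the divided cell. The images $P,P_1,\dots,P_K$ of the $K+1$ pairs of roots are independent and identically distributed. Put
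$$\rho(P)=\int U_cU_{c'}\,d\mu,\qquad h(y)=\EE\,U_c(y),\qquad\bar\rho=\EE\rho(P)=\int h^2\,d\mu\ge0.$$
Let $\theta=1/(5Q)$. Call $P$ \textit{good} if the four numbers $x_\sigma$ of the first split are all within $\theta$ of $1$, and \textit{bad} otherwise. Let $\beta$ be the probability that $P$ is bad.

Since $\sum_\sigma x_\sigma=4$, we have $\prod_\sigma x_\sigma=\prod_\sigma\psi(x_\sigma)$. So for bad $P$ and large $n$, \eqref{e:psi} gives $G_0\le\theta$. For good $P$, let
$$\ell=(n-3a-b)(x_{+-}-1)+(b-a)(x_{-+}-1).$$
Then $|\ell|\le1/2$, and for large $n$,
$$G_0\le\exp\Big(\ell-\frac{a-Q}4\sum_\sigma(x_\sigma-1)^2\Big)\le e^{\ell-\ell^2}\le1+\ell.$$
Exchanging $c$ and $c'$ preserves goodness, and $x_{+-}+x_{-+}=2-2\rho$. Thus $x_{+-}-1$ and $x_{-+}-1$ have the same integral over good pairs, namely $\kappa=-\EE[\rho\,1_{\rm good}]$, and $\kappa\le\theta$. It follows that
\begin{equation}\label{e:div}
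\EE[G_0G_1]\le1-(1-\theta)\beta+(n-4a)\kappa-\tfrac12\EE[(1-G_1)1_{\rm good}].
\end{equation}
As $0\le n-4a\le3$, we are done if $\kappa\le\beta/4$. Assume therefore that $\beta<4\kappa\le4\theta$. Note that $\kappa+\bar\rho=\EE[\rho\,1_{\rm bad}]\le\beta$, so $\kappa\le\beta$.

Define $\rho'=\int(1-U_c)(1+U_{c'})U_{c_1}U_{c_1'}\,d\mu$. Then $|\rho'|\le x_{-+}$, which is at most $4$, and is at most $2$ for good $P$. The average of $\rho'$ over $P$ is $\int(1-h^2)U_{c_1}U_{c_1'}\,d\mu\ge\rho(P_1)-\bar\rho$. Hence
$$\EE[\rho'\,1_{P\text{ good}}1_{P_1\text{ bad}}]\ge\kappa+\bar\rho-\beta\bar\rho-4\beta^2\ge\beta/5.$$
Let $q(P)\le\beta$ be the probability, given $P$, that $P_1$ is bad and $\rho'\ge1/10$. The last display implies $\EE[q\,1_{\rm good}]\ge\beta/20$.

Fix a good $P$. With probability $1-(1-q)^K\ge Kq/2$, the corresponding event holds for some $P_i$. In that case $U_{c_i}U_{c_i'}$ has mean at least $1/20$ under the measure of $S_{-+}$. Splitting by this pair first shows that $G_1\le(1-1/400)^{b/2}\le1/2$. The subtracted expectation in~\eqref{e:div} therefore contributes at least $K\beta/160\ge3\kappa$, which completes the proof.
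\end{proof}

\subsection{Iterating the split}\label{ss:tree}
Fix a power of two $w_0\ge\max(2n_0,32Q^2)$, with $n_0$ large enough that divisions have gain at most $1$. Let $0<\delta\le1/4$, and start with a cell whose size is within $\delta2^t$ of $2^t\ge w_0$.

We give every cell a \textit{nominal size}. The first cell has nominal size $2^t$. When a cell of nominal size $w$ is divided, the three cells $S_{++},S_{--},S_{+-}$ have nominal size $w/4$, and the $Q$ parts of $S_{-+}$ have nominal size $w/(4Q)$. A cell is \textit{regular} if its size equals its nominal size, and \textit{irregular} otherwise.

Divide every irregular cell of nominal size $w\ge w_0$, obtaining $b$ by rounding $a$ towards $w/4$ to a multiple of $Q$. This produces a tree of cells. Its irregular leaves are called \textit{terminal}.

\begin{lemma}\label{l:tree}
A cell of nominal size $w$ has size between $w/2$ and $2w$. If $w>1/\delta$, its subtree contains $O(\delta^{1/5}w)$ irregular cells, with an absolute implied constant.
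\end{lemma}
\begin{proof}
We claim that the size is within $\delta w+2Q$ of $w$. If this holds for a divided cell, then $|b-w/4|\le|a-w/4|\le\delta w/4+Q/2+1$. Also $|S_{+-}|$ is within $Q+3$ of $a$. So the claim passes to the children. All nominal sizes are at least $8Q$, which gives the first statement.

If $w\le1/\delta$, the same estimate gives $|a-w/4|<Q$, so $b=w/4$. Then there are at most three irregular children, each of nominal size $w/4$. The subtree of such a cell therefore has at most $2w^{\log_43}\le2\delta^{-4/5}$ irregular cells. If $w>1/\delta$, the subtree has at most $w/w'$ cells of each nominal size $w'$, and hence at most $2\delta w$ cells of nominal size above $1/\delta$. Each of these has at most $Q+3$ children, and the second statement follows.
\end{proof}

\section{Turning slack into edges}\label{s:recover}
Every division and every terminal cell will lose a bounded amount of profit and create an equal amount of slack. The goal of this section is to recover the loss.

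\begin{thm}\label{t:recover}
For every $L_0\ge2$ there are an integer $C_0$ and a power of two $H\ge L_0$ with the following property. Suppose that a piece has slack $c_1,\dots,c_n$ at $S_1,\dots,S_n$, where $c_i,|S_i|\le L_0$. Suppose also that $C_0n$ other unplaced cells of size $H$ are available, all created before the piece began. Then the piece can be extended, by operations on these cells, so that its profit increases by at least
$$\sum_{i=1}^nc_i-C_0\log(2n)$$
and its total weight is at most $1$. The operations depend only on the $c_i$ and $S_i$, and every nonempty cell they leave unplaced has size a power of two.
\end{thm}

\subsection{Switches and coins}
To form a \textit{switch}, place a cell $\{c,c'\}$, use it to split a cell of size $4$ evenly, and place the four \textit{outputs} $v_{++},v_{+-},v_{-+},v_{--}$. A \textit{coin} is a switch together with the edge $(c,c')$. Their profits are $-2$ and $-1$, respectively.

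The weight of a switch is invariant under the \textit{flip}, which exchanges the images of $c,c'$ and also those of $v_{+-},v_{-+}$. A flip-invariant event therefore has the same weight in a coin as in a switch. This way of adding an edge comes from~\cite{ZZ} and~\cite[Proposition 3.12]{FHMZ}. In particular, both have total weight at most $1$. A coin has slack $1$ at $\{c,c'\}$, since its factors have product at most $2$ and a box function on $\{c,c'\}$ has expectation at most $1/4$.

For $Y\subseteq V(T)$, let $F_Y$ be the event that the outputs mapped into $Y$ are exactly $v_{+-}$ and $v_{-+}$. Let $N_Y$ be the event that no output is mapped into $Y$, and let $O_Y$ be the complement of $F_Y\cup N_Y$. All three events are flip-invariant. Put $\eta=2^{-12}$.

\begin{lemma}\label{l:switch}
The weight $\nu$ of a switch or a coin satisfies $2\nu(F_Y)+\nu(N_Y)+\eta\,\nu(O_Y)\le1$ for every $Y$.
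\end{lemma}
\begin{proof}
It suffices to treat a switch. Let $\mu$ be the measure of the cell of size $4$, and let $y=\mu(Y)$. We may assume $0<y<1$. Given the images of $c,c'$, let $p$ and $q$ be the $\mu$-averages of $(1-U_cU_{c'})/2$ over $Y$ and over its complement. For any $z,z'\in V(T)$,
$$\EE\big[U_c(z)U_{c'}(z)\big(1+U_c(z')U_{c'}(z')\big)\big]=\big(\EE\,U_c(z)\big)^2+\big(\EE\,U_c(z)U_c(z')\big)^2\ge0.$$
Averaging over $z\in Y$ and $z'\notin Y$ gives $\EE[(1-2p)(1-q)]\ge0$, that is,
\begin{equation}\label{e:pq}
\EE[2p(1-q)+q]\le1.
\end{equation}

Write $\nu'$ for the weight conditional on the images of $c,c'$. Under $\nu'$, the outputs have densities $(1\pm U_c)(1\pm U_{c'})\le4$ relative to $\mu$. Those of $v_{+-},v_{-+}$ sum to $2(1-U_cU_{c'})$, and the other two sum to $2(1+U_cU_{c'})$. By AM-GM,
$$\nu'(F_Y)\le16y^2(1-y)^2p^2(1-q)^2,\qquad\nu'(N_Y)\le16(1-y)^4q^2(1-q)^2.$$

Suppose $y\le1/4$. Then~\eqref{e:pq} gives $2\nu(F_Y)\le16y^2(1-y)^2\le9y/4$. Also $\nu(N_Y)\le(1-y)^4\le1-5y/2$. On $O_Y$ some output lies in $Y$, so $\nu(O_Y)\le4^5y$. These three bounds give the lemma.

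Suppose $y>1/4$. Then $\nu'(F_Y)\le p^2(1-q)$, and $\nu'(N_Y)\le3q/4$ because $q(1-q)^2\le4/27$. If $F_Y$ fails, then either one of $v_{+-},v_{-+}$ lies outside $Y$, or both lie in $Y$ together with another output. Hence
$$\nu'(O_Y)\le256q+256p(1-p)\le512q+256p(1-p)(1-q).$$
Thus $2\nu'(F_Y)+\nu'(N_Y)+\eta\,\nu'(O_Y)\le2p(1-q)+q$, and we conclude by~\eqref{e:pq}.
\end{proof}

\subsection{Gates}
We choose constants $L,m,d,r$ in this order, each sufficiently large in terms of the previous ones. The first three are powers of two, and $L\ge\max(16,3L_0)$. A further constant $s$ is determined by $L,m,d$ in~\eqref{e:s} below. A \textit{bank} is a collection of $s$ coins.

A \textit{gate} is attached to $L$ placed vertices $z_1,\dots,z_L$, called its \textit{inputs}, and to $r$ banks. It consists of $m$ switches of its own and two further cells, the \textit{test cell} and the \textit{main cell}. Write $u_j,u_j'$ for the outputs $v_{+-},v_{-+}$ of the $j$th switch. An element $\omega\in\{+,-\}^m$ acts by flipping the switches with $\omega_j=-$, and $\EE_\omega$ denotes the average over $\omega$.

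The test cell is split by the vertices $u_j,u_j'$, the inputs, and $\log L$ free roots. The signs of a pattern $\sigma$ on the free roots encode an index $i\in[L]$, and we put $\chi(\sigma)=\sigma_{z_i}$. Say that $\sigma$ has \textit{address} $\omega$ if $\sigma_{u_j}=\omega_j=-\sigma_{u_j'}$ for all $j$. The size of $S_\sigma$ is $1+\chi(\sigma)$ if $\sigma$ has the all-plus address, $1-\chi(\sigma)$ if it has the all-minus address, and $1$ otherwise. The sizes sum to a power of two, and the gain is $g_1=L2^{L+1}$. Let $X$ be the factor, and let $X_\omega$ be its value after applying $\omega$.

\begin{lemma}\label{l:test}
We have $X\le2^{g_1}A$ for a box function $A$ on the inputs whose choice does not depend on their images. Moreover, $\EE_\omega X_\omega^2\le1$ for every placement of the roots.
\end{lemma}
\begin{proof}
Split first by the roots other than the inputs. This split is even and produces cells of size $2^L$. Let $\mu_i$ be the measure of the cell with the all-plus address and index $i$, and put $p_i(z)=\frac12\int(1+U(z,y))\,d\mu_i(y)$. Splitting this cell next by $z_i$ shows that $2^{-g_1}X\le p_i(\phi(z_i))^{2^L}$. Splitting it next by $z_j$ instead, where $j\ne i$, shows that $2^{-g_1}X\le(4-4p_i(\phi(z_j)))^{2^{L-1}}$. Set
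$$\alpha_i=\min\big(\{p_i\}\cup\{4-4p_j:j\ne i\}\big)^{E},\qquad E=2^{L-1}/L.$$
Then $2^{-g_1}X\le\alpha_i(\phi(z_i))^L$ for each $i$, so $2^{-g_1}X\le\prod_i\alpha_i(\phi(z_i))$. At any vertex of $T$, let $p=\max_ip_i$. If $p\le7/8$, then $\sum_i\alpha_i\le L(7/8)^E\le1$. Otherwise $\sum_i\alpha_i\le p+4L2^{1-E}(1-p)\le1$. This proves the first statement.

Since the numbers $x_\sigma$ have average $1$, we can write $X=\prod_\sigma x_\sigma^{|S_\sigma|}e^{1-x_\sigma}$. Applying $\omega$ moves the exceptional exponents to the addresses $\pm\omega$. Let
$$Z_\omega=\prod_{\sigma\text{ at }\omega}x_\sigma^{1+\chi(\sigma)}e^{1-x_\sigma}\prod_{\sigma\text{ at }-\omega}x_\sigma^{1-\chi(\sigma)}e^{1-x_\sigma}.$$
For each pair $a=\{\omega,-\omega\}$, let $P_a\in[0,1]$ be the product of $\psi(x_\sigma)^2$ over the patterns at these two addresses. The function $(Z_\omega^2+Z_{-\omega}^2)/2$ is bounded, and at $\ind$ it has value $1$ and zero gradient. By~\eqref{e:psi} and~\eqref{e:taylor}, it is at most $1+C(1-P_a)$, where $C$ depends only on $L$. Therefore
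$$\EE_\omega X_\omega^2\le2^{1-m}\sum_a\big(1+C(1-P_a)\big)\prod_{b\ne a}P_b.$$
The right side is multilinear in the $P_a$. When they all lie in $\{0,1\}$, it equals $1$, $2^{1-m}(1+C)$, or $0$. For large $m$ it is thus at most $1$.
\end{proof}

The main cell is split by all outputs of the $r$ banks, all outputs of the $m$ switches, and $\log m$ free roots. Let $\mcT$ be the set of patterns on the last two kinds of roots. The signs of $\tau\in\mcT$ on the free roots encode an index $j\in[m]$, and we put
$$q_\tau=1+(\tau_{u_j}-\tau_{u_j'})/2\in\{0,1,2\}.$$
Let $\sigma^*$ be the pattern on a bank that is $+$ on the outputs $v_{+-},v_{-+}$ of every coin and $-$ on the other outputs. The pattern $(\sigma^*,\dots,\sigma^*,\tau)$ receives $dq_\tau$ vertices, and every other pattern receives $d$. The sizes sum to a power of two, and the gain is $g=d|\mcT|/2$. We define $s\ge1$ by
\begin{equation}\label{e:s}
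g+g_1-2m=s+1.
\end{equation}
Thus a gate has profit $s+1$, while a bank has profit $-s$.

Let $x=(x_\tau)_{\tau\in\mcT}$ collect the numbers associated with the patterns $(\sigma^*,\dots,\sigma^*,\tau)$. Put
$$\gamma(x)=\prod_\tau(x_\tau/q_\tau)^{q_\tau}e^{q_\tau-x_\tau},\qquad\Gamma(x)=2^g\gamma(x)^d=\prod_\tau x_\tau^{dq_\tau}e^{d(1-x_\tau)},$$
where a term of $\gamma$ with $q_\tau=0$ is $e^{-x_\tau}$. Each term of $\gamma$ is at most $1$, with equality only at $x_\tau=q_\tau$. For $i\in[r]$, let $\Pi_i$ be the product of $\psi(x_\sigma)^d$ over the patterns $\sigma$ that differ from $\sigma^*$ on the $i$th bank and on no other bank. These $r$ sets of patterns are disjoint, so the factor of the main cell is at most
\begin{equation}\label{e:amplify}
\Gamma(x)\prod_{i=1}^r\Pi_i=\prod_{i=1}^r\big(\Gamma(x)\,\Pi_i^r\big)^{1/r}.
\end{equation}
Each term on the right has the same gain as the original split, but penalizes irregularity in one bank $r$ times as heavily. This is what makes the following lemma possible.

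\begin{lemma}\label{l:gate}
Fix $i\in[r]$. The integral of $X\,\Gamma(x)\,\Pi_i^r$ against the weights of the $m$ switches is at most $W+2W'\bar A$. Here $W,W'\ge0$, and $\bar A$ is a convex combination of box functions on the inputs. The choice of $W,W',\bar A$ depends on the placement of the banks but not on the images of the inputs. For every placement of the other banks, $W+W'$ has integral at most $1$ against the weight of the $i$th bank.
\end{lemma}
\begin{proof}
Fix the other banks, write $\Pi=\Pi_i$, and let $\nu$ be the weight of the $i$th bank. Let $x_{\sigma\tau}$ correspond to the pattern that is $\sigma$ on this bank, $\sigma^*$ on the others, and $\tau$ on the remaining roots. Define
$$\tilde x_\tau=1+\sum_\sigma(x_{\sigma\tau}-1),\qquad\beta=\|\tilde x-\ind\|,\qquad\Delta=\sum_{\sigma\ne\sigma^*}\max_\tau|x_{\sigma\tau}-1|.$$
Summing over $\sigma$ removes the dependence on the $i$th bank, so $\tilde x$ and $\beta$ depend only on the switches. We have $\|x-\tilde x\|\le\Delta$. By~\eqref{e:psi}, $\Pi\le e^{-\lambda\langle\Delta\rangle^2}$ with $\lambda=2^{-8s-2}$. Flips permute the coordinates of $x$ and $\tilde x$, and they preserve $\beta,\Delta,\Pi$. We may therefore replace $X\Gamma(x)$ by $\EE_\omega X_\omega\Gamma(\omega x)$.

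\begin{claim}\label{c:bank}
For each placement of the switches there is a set $Y\subseteq V(T)$ such that $\Delta\ge\beta/2$ unless $F_Y$ holds for every coin of the $i$th bank.
\end{claim}
\begin{proof}
Choose $\tau$ with $|\tilde x_\tau-1|=\beta$. Let $\pi$ be the product of the terms $1\pm U_w$ over the roots outside the $i$th bank, with signs given by $\sigma^*$ and $\tau$. With $\mu$ the measure of the main cell, put $b(z)=2^{4s}\int U(z,y)\pi(y)\,d\mu(y)$. For each output $v$ of the bank,
$$b(\phi(v))=\sum_\sigma\sigma_v(x_{\sigma\tau}-1),$$
which is within $2\Delta$ of $\sigma_v^*(\tilde x_\tau-1)$. So $Y=\{z:b(z)(\tilde x_\tau-1)>0\}$ works.
\end{proof}

A similar observation applies to the switches. For each $j$ there is a function $a_j$ on $V(T)$, depending neither on the switches nor on the $i$th bank, with the following property. For every output $v$ of the $j$th switch, $a_j(\phi(v))$ is the average of $\tau_v\tilde x_\tau$ over the patterns $\tau$ of index $j$. Indeed, define $a_j$ like $b$, keeping in $\pi$ only the other banks and the free roots, the latter with the signs encoding $j$.

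Let $Y_j=\{z:|a_j(z)|>1/4\}$. Let $F$ be the event that the $j$th switch satisfies $F_{Y_j}$ for every $j$, and define $N$ in the same way. At $\tilde x=q$, the averages above are $\pm1/2$ for $u_j,u_j'$ and $0$ for the other two outputs. At $\tilde x=\ind$ they all vanish. Consequently,
\begin{equation}\label{e:types}
\min_\omega\|\omega\tilde x-q\|<\tfrac14\ \text{ implies }F,\qquad\text{and}\qquad\beta\le\tfrac14\ \text{ implies }N.
\end{equation}

We need two facts about $\Gamma$. First, let $t_j$ and $t_j'$ be the averages of $x_\tau$ over the patterns of index $j$ with $q_\tau=0$ and $q_\tau=2$, respectively. By AM-GM, $\gamma(x)\le\prod_j(t_j'/2)^2e^{2-t_j-t_j'}$. Flipping the $j$th switch exchanges $t_j,t_j'$ and fixes the other averages, so
\begin{equation}\label{e:orbit}
\sum_\omega\gamma(\omega x)\le\prod_j\psi\Big(\frac{t_j+t_j'}2\Big)^2\le1.
\end{equation}
Second, let $\Gamma_2(x)=(\EE_\omega\Gamma(\omega x)^2)^{1/2}$. Since $\EE_\omega\,\omega q=\ind$, the function $\Gamma_2^2$ has zero gradient at $\ind$. By~\eqref{e:taylor}, $\Gamma_2(x)\le1+C\langle\|x-\ind\|\rangle^2$ for some $C$ independent of $r$.

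Choose $\beta_0\in(0,1/4]$ with $2C\beta_0^2\le1/2$. If $\beta\ge\beta_0$ and $r$ is large, then Claim~\ref{c:bank} shows that $\Pi^{r/2}\le(\eta/2)^s$ unless every coin satisfies $F_Y$. Applying Lemma~\ref{l:switch} to each coin gives
\begin{equation}\label{e:bank}
\int2^s\,\Pi^{r/2}\,d\nu\le1\qquad\text{whenever }\beta\ge\beta_0.
\end{equation}

On $F$ we have $\beta>1/4$, by~\eqref{e:types}. There Lemma~\ref{l:test} and~\eqref{e:s} give
$$\EE_\omega X_\omega\Gamma(\omega x)\le2\cdot2^{m+s}\sum_\omega\gamma(\omega x)A_\omega$$
for box functions $A_\omega$. The coefficients do not depend on the inputs, and they sum to at most $1$ by~\eqref{e:orbit}. Off $F$, we use Cauchy--Schwarz and Lemma~\ref{l:test} to get $\EE_\omega X_\omega\Gamma(\omega x)\le\Gamma_2(x)$. We thus obtain a bound of the required form with
$$W'=\int_F2^{m+s}\,\Pi^r,\qquad W=\int_{F^c}\Gamma_2(x)\,\Pi^r,$$
where both integrals are over the switches. To bound the integral of $W+W'$, fix the switches and integrate over the bank first.

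\smallskip
\textit{Case 1: $F$ holds.} By~\eqref{e:bank}, the integral is at most $2^m$.

\smallskip
\textit{Case 2: $F$ fails and $\beta\ge\beta_0$.} If $\Delta\le1/8$, then $\|\omega x-q\|\ge1/8$ for all $\omega$, by~\eqref{e:types}. Hence $\gamma(\omega x)\le\gamma_0$ for some constant $\gamma_0<1$ independent of $d$. For large $d$ this gives $\Gamma_2(x)\le2^{s+2m}\gamma_0^d\le\eta^m2^s$. If $\Delta>1/8$, then $\Gamma_2(x)\Pi^{r/2}\le\eta^m2^s$ for large $r$. By~\eqref{e:bank}, the integral is at most $\eta^m$.

\smallskip
\textit{Case 3: $\beta<\beta_0$.} Here $N$ holds. Put $\xi=2C\beta^2\le1/2$, and take $r\ge64C/\lambda$. Then
$$\Gamma_2(x)\,\Pi^{r/2}\le(1+\xi)\big(1+2C\langle\Delta\rangle^2\big)\Pi^{r/2}\le1+\xi.$$
The event that every coin satisfies $F_Y$ has weight at most $1/2$. Outside it, Claim~\ref{c:bank} gives $\Pi^{r/2}\le e^{-4\xi}$. So the integral is at most
$$(1+\xi)\frac{1+e^{-4\xi}}2\le\frac{(1+\xi)(1+2\xi)}{1+4\xi}\le1.$$

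In every case the result is at most $\prod_j\big(2\cdot1_{F_{Y_j}}+1_{N_{Y_j}}+\eta\,1_{O_{Y_j}}\big)$, where the $j$th term refers to the $j$th switch. By Lemma~\ref{l:switch}, this has integral at most $1$ over the switches.
\end{proof}

\subsection{Sharing the banks}
A gate uses $r$ banks but pays for only one, so the banks must be shared. We arrange the gates on a grid, so that they can be integrated out in any of $r$ directions, and we combine the directions by H\"older's inequality. This averaging is in the spirit of Finner's inequality~\cite{Fin}, and the layout resembles spatial coupling in coding theory~\cite{KRU}.

\begin{proof}[Proof of Theorem~\ref{t:recover}]
Let $H$ be the largest size of a cell in a gate. We cut each cell that we need from a separate available cell, using free roots. Its measure is then independent of all placements in the piece. Implied constants below depend only on $L_0$.

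Form $n$ new coins, and list their pairs alternately with $S_1,\dots,S_n$. The enlarged piece, with weight $\Lambda$, has slack $c_1,1,\dots,c_n,1$ at these $2n$ sets. Represent the sets by consecutive intervals of these lengths, starting at $0$, and put $h=\lfloor n+\sum_ic_i\rfloor$. For $j\in[h]$, at most three of the intervals overlap $[j-1,j]$ in positive length. The corresponding sets, padded with free roots, are the inputs of the $j$th gate. The sets used by any family $J$ of gates have total slack at least $|J|$. Hence, for box functions $A_j$ on the inputs of these gates,
\begin{equation}\label{e:hall}
\int\prod_{j\in J}2A_j\,d\Lambda\le1.
\end{equation}

Let $M=\lceil h^{1/r}\rceil$, and identify the gates with a set $G$ satisfying $[M-1]^r\subseteq G\subseteq[M]^r$. Let $e_1,\dots,e_r$ be the unit vectors. Form one bank for each point of $B=\bigcup_i(G+e_i)$, and let the $i$th bank of the gate $p$ be the bank at $p+e_i$. Call a bank \textit{idle in direction $i$} if it lies outside $G+e_i$. Exactly $|B|-h$ banks are idle in each direction. The banks in $\{2,\dots,M-1\}^r$ are never idle, so only $O(n^{1-1/r})$ banks are idle in some direction.

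Let $S_1',\dots,S_{n'}'$ be the pairs of the coins in these last banks. Let $c_l'$ be the proportion of directions in which the bank of $S_l'$ is idle. The profit we have added is
\begin{equation}\label{e:profit}
-n+h(s+1)-s|B|\ \ge\ \sum_ic_i-\sum_lc_l'-1.
\end{equation}

We claim that the extended piece has slack $c_1',\dots,c_{n'}'$ at $S_1',\dots,S_{n'}'$. Let $A'$ be a product of box functions on the sets $S_l'$ with $l\in J'$. By~\eqref{e:amplify} and H\"older's inequality, its integral is at most $\prod_iI_i^{1/r}$, where
$$I_i=\int A'\prod_{p\in G}X_p\,\Gamma_p\,\Pi_{p,i}^r.$$
Here the integral is against $\Lambda$ and the weights of all banks and switches.

Integrate over the switches using Lemma~\ref{l:gate}. Next, with the banks fixed, expand $\prod_p(W_p+2W_p'\bar A_p)$ and integrate against $\Lambda$ using~\eqref{e:hall}. This bounds $I_i$ by the integral of $A'\prod_p(W_p+W_p')$ over the banks. Discard the terms of $A'$ that belong to banks not idle in direction $i$.

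Now take the gates $p$ in decreasing order of their $i$th coordinate, and integrate over the bank at $p+e_i$. Any other gate using this bank is at $p+e_i-e_j$ for some $j\ne i$, so it has already been removed. By Lemma~\ref{l:gate}, each step contributes at most $1$. Only the idle banks remain, and each of their coins that appears in $A'$ contributes at most $1/2$. Taking the geometric mean over $i$ gives $2^{-\sum_{l\in J'}c_l'}$, as claimed.

This step used $O(n)$ cells, and $n'\le n/2$ once $n$ exceeds a constant. We repeat it until the number of sets, and hence their total slack, is bounded. There are $O(\log(2n))$ steps, using $O(n)$ cells in all, and the bounds~\eqref{e:profit} telescope.
\end{proof}

\section{The maximum size near a power of two}\label{s:proof}
We now put the cells needed for the divisions and for Theorem~\ref{t:recover} inside the regular cells of the tree.

\begin{proof}[Proof of Theorem~\ref{t:main}]
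The upper bound is~\eqref{e:old}, and we may assume that $k$ is large. Take $C_0$ and $H$ from Theorem~\ref{t:recover} with $L_0=(2w_0)^2$. Call a cell of size $H$ a \textit{slot}, and put $C_1=2(C_0+1)$.

Consider a cell of nominal size $w>1/\delta$ in the tree of Section~\ref{ss:tree}. By Lemma~\ref{l:tree}, its subtree has $O(\delta^{1/5}w)$ irregular cells, and hence $O(\delta^{1/5}w)+1$ leaves. Terminal cells have size at most $H$. For small $\delta$, at least $w/4$ of its vertices therefore lie in regular cells of size at least $H$, which can be cut into slots. Fix $\delta$ so that every such subtree yields at least $C_1$ slots for each of its irregular cells. Set $\eps=\delta/2$.

The initial cells are $\lceil\log k\rceil+2$ free roots, $\lceil C_2\log k\rceil$ spare slots for a large constant $C_2$, and one cell containing the remaining $k'=k-O(\log k)$ vertices. Since $|k'-2^t|\le\delta2^t$, we can build the tree on this last cell.

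Process the irregular cells in depth-first order. To process a terminal cell, place it. To process any other irregular cell, divide it, using $2^{10}$ roots cut from an unused slot. The first $j$ irregular cells consist of a path of length $O(\log k)$ together with all irregular cells in $O(\log k)$ subtrees. Those subtrees with nominal size at most $1/\delta$ have bounded order. So processing the first $j$ cells yields at least $C_1j-O(\log k)$ slots, with an implied constant independent of $C_2$.

For $b\ge0$, let \textit{batch} $b$ consist of the irregular cells numbered $2^b,\dots,2^{b+1}-1$. We assign $(C_0+1)2^b$ slots to it. Batches $0,\dots,b$ together require at most $C_12^b$ slots. If $C_2$ is large, we can therefore serve every batch using only spare slots and slots created in earlier batches.

View the processing of one batch as a piece. Each of its steps places one cell $S$, which is either terminal or the set of roots of a division. The profit of the step is $-c_S$, where $c_S=|S|\log|S|-g_S$ and $g_S\in[0,1]$ is the gain of the division (zero for a terminal cell). Note that $0\le c_S\le L_0$ and $|S|\le L_0$.

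Conditional on all earlier steps, the factor of this step has expectation at most $1$, by Lemma~\ref{l:divide}. After multiplication by a box function on $S$, it has expectation at most $2^{g_S}|S|^{-|S|}=2^{-c_S}$. Integrating out the steps in reverse order shows that the piece has slack $c_S$ at the sets $S$. Before starting the next batch, we extend this piece by Theorem~\ref{t:recover}, using its remaining slots. The extended piece has total weight at most $1$ and profit at least $-O(\log k)$.

After the last batch, every nonempty unplaced cell has size a power of two. Cut these cells into singletons with free roots, and place them. There are always enough free roots. Indeed, each root applied to a vertex halves the nominal size of its cell, and the split of a test or main cell increases the result by a factor of at most $2$. Thus no vertex receives more than $\log k+2$ roots. All other roots of a split were placed in the current batch and are not yet adjacent to the cell being split.

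By Lemma~\ref{l:basic}, the resulting digraph $D$ is tournament anti-Sidorenko. There are $O(\log k)$ batches, so
\[e(D)\ge k'\log k'-O(\log^2k)=k\log k-O(\log^2k).\qedhere\]
\end{proof}

\section{Concluding remarks}\label{s:conc}
The bipartite construction of~\cite{FHMZ} uses only $\log k$ roots, whereas ours may use linearly many. A large number of roots is necessary.

\begin{prop}\label{p:cover}
Fix $\theta>0$, and suppose that $\log k$ is at distance at least $\theta$ from every integer. If $D$ is a $k$-vertex tournament anti-Sidorenko digraph in which a set $A$ of $o(k/\log k)$ vertices meets every edge, then $e(D)\le k\log k-\Omega_\theta(k)$.
\end{prop}
\begin{proof}
Let $B=V(D)\setminus A$ and $n=|B|$. Form a tournament $T$ containing a blowup of $D[A]$ in which each part has a $1/k$ proportion of the vertices. Join each remaining vertex to these parts according to a pattern in $\{+,-\}^A$. Half of the remaining vertices are shared equally among all patterns. The other half are shared equally among the vertices $b\in B$, and they receive a pattern that agrees with the edges at $b$. Writing $y_b=\log n-\deg(b)$, we get
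$$2^{-e(D)}\ge t_D(T)\ge k^{-k}\prod_{b\in B}\frac{1+2^{y_b}}2=k^{-k}\prod_{b\in B}2^{y_b/2}\cosh\Big(\frac{y_b\ln2}2\Big).$$
By~\eqref{e:old}, $\sum_by_b\ge n\log n-k\log k=-o(k)$. For large $k$ every $|y_b|$ is at least $\theta/2$, so the right side is at least $k^{-k}2^{\Omega_\theta(k)}$.
\end{proof}

For general $k$, a constant proportion of the small cells in our tree may be irregular, and the regular cells then leave too little room for the gates. We have not been able to decide whether this reflects a real obstruction.

\begin{qn}
Is $f(k)=k\log_2k-o(k)$ as $k\to\infty$ through all integers?
\end{qn}

The error in Theorem~\ref{t:main} is already incurred by the $O(\log k)$ vertices that we set aside at the start. It would be interesting to know whether a loss of this order can be avoided.

\begin{qn}
Is there a constant $c>0$ such that $f(k)\le k\log_2k-c\log^2k$ for all $k$?
\end{qn}

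\end{document}
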